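# A short proof of the characterisation of balanced Sturmian rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vukusic determined, for every irrational slope, the pairs $(m,n)$ for which the $m\times n$ rectangles of a Sturmian word are balanced. We give a short, self-contained proof of the full theorem. The weight of a rectangle is given by a step function on the circle whose downward jumps form an orbit segment of the rotation. Telescoping along this segment reduces balance to $m-1$ tests of whether two points lie on the same side of one fixed chord. The classification then follows in two cases.

## 1. Introduction

Let $\alpha\in(0,1)$ be irrational and let $\rho\in[0,1)$. The Sturmian word with slope $\alpha$ and intercept $\rho$ is
$$w_i=\lfloor (i+1)\alpha+\rho\rfloor-\lfloor i\alpha+\rho\rfloor\qquad(i\ge1).$$
Its $m\times n$ rectangles are the matrices $(w_{i+k+\ell})_{0\le k<m,\ 0\le \ell<n}$. They are *balanced* if any two of the weights
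$$T(i)=\sum_{k=0}^{m-1}\sum_{\ell=0}^{n-1}w_{i+k+\ell}\qquad(i\ge 1)$$
differ by at most $1$. The problem is symmetric in $m$ and $n$, and the case $m=1$ is the classical balance of Sturmian words.

### Notation and standard facts

Write $\{\xi\}$ for the fractional part of $\xi$ and $\|\xi\|$ for its distance to the nearest integer. Arcs lie in the circle $\mathbb R/\mathbb Z$, and $\equiv$ denotes congruence modulo $1$.

Let $\alpha=[0;a_1,a_2,\dots]$ have convergents $p_k/q_k$, with $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(0,1)$. Put $\theta_k=(-1)^k(q_k\alpha-p_k)$. Besides the density of the orbits of an irrational rotation, we use only the following textbook facts; see [4] and [1, §3.9].

**(F1)** We have $1=\theta_{-1}>\theta_0=\alpha>\theta_1>\cdots\to0$, and for $k\ge0$,
$$q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad \theta_{k-1}=a_{k+1}\theta_k+\theta_{k+1}.$$

**(F2)** If $d$ is an integer with $0<|d|<q_{k+1}$, then $\|d\alpha\|\ge\theta_k$.

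**(F3)** Every integer $x\ge0$ has a unique *Ostrowski representation* $x=\sum_{k\ge0}b_kq_k$. Its digits $b_k=b_k(x)$ satisfy $0\le b_0<a_1$ and $0\le b_k\le a_{k+1}$, and $b_{k-1}=0$ whenever $b_k=a_{k+1}$. The representation uses only positions below $k$ if and only if $x<q_k$.

### The theorem

**Theorem 1** (Vukusic [7, Theorem 2.1]). *Let $\alpha\in(0,1)$ be irrational and let $2\le m\le n$. The $m\times n$ rectangles of the Sturmian words with slope $\alpha$ are balanced if and only if the Ostrowski representations of $m$ and $n$ have at least one of the following shapes, for some $K,t\ge0$:*

*(i) $m=\sum_{k\le K}e_kq_k$ and $n=\sum_{k\ge K+1}b_kq_k$;*

*(ii) $m=\sum_{k\le K}e_kq_k$ with $e_K\ne0$, and $n=q_K+\sum_{k\ge K+1+2t}b_kq_k$ with $b_{K+1+2t}\ne0$;*

*(iii) $m=q_K$, and $n=\sum_{k<K}b_kq_k+\sum_{k\ge K+2t}b_kq_k$ with $b_{K+2t}\ne0$;*

*(iv) $m=q_{K-1}+aq_K$ with $1\le a<a_{K+1}$, and $n=\sum_{k<K}b_kq_k+\sum_{k\ge K+1+2t}b_kq_k$ with $b_{K+1+2t}\ne0$.*

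### Previous work

Berthé and Tijdeman [3] extended balance to multidimensional words. Anselmo, Giammarresi, Madonia and Selmi [2] proved that the rectangles of the Fibonacci word are balanced when $\max(m,n)$ is a Fibonacci number. Shallit and Vukusic [5] settled the Fibonacci case with the prover Walnut, and showed how to construct a deciding automaton for each quadratic irrational slope.

To my knowledge, the only previous proof for all slopes is that of [7]. It expresses balance as the bijectivity of a nearest-neighbour map, and analyses that map through one-sided minima of $x\alpha$ over sliding windows. It uses more than thirty lemmas, including a comparison of the digits of $n$ and $q_T-n$ for large $T$.

### What is new

The new contributions are the chord criterion (Lemma 2) and the resulting proof of Theorem 1. The proof needs only one other lemma, a classical digit estimate, which we also prove. It uses no nearest-neighbour maps, sliding minima or passage to $q_T-n$. It needs no reduction to $\alpha<1/2$ or $\rho=0$, and no separate treatment of small $m$.

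Two ingredients of Lemma 2 are known. Counting gains and losses around the circle appears in [7, §§3–4], which builds on [3]. The difference identity (2) below appears, as a formula for $T(i+1)-T(i)$, in [5, §2]. The simplification comes from evaluating this identity *at the downward jumps of the weight function*.

## 2. Two lemmas

**Lemma 2** (chord criterion). *Let $1\le m\le n$, and let $J$ be either of the two open arcs with endpoints $0$ and $-m\alpha$. The $m\times n$ rectangles are balanced if and only if*
$$-j\alpha\in J\iff(n-j)\alpha\in J\qquad\text{for all integers }0<j<m.\tag{1}$$

*Proof.* Summing each row gives $T(i)=F(i\alpha+\rho)$, where
$$F(\xi)=\sum_{k=0}^{m-1}\bigl(\lfloor \xi+(n+k)\alpha\rfloor-\lfloor \xi+k\alpha\rfloor\bigr).$$
This is a right-continuous step function on the circle. By density, $T$ and $F$ take the same values.

The function $F$ jumps down by $1$ at the points $-j\alpha$ and up by $1$ at the points $-(n+j)\alpha$, for $0\le j<m$. These $2m$ points are distinct because $n\ge m$. Going around the circle, $F$ passes from its maximum to its minimum by unit steps. So its values $F(-j\alpha)$ just after the downward jumps are precisely the integers from $\min F$ to $\max F-1$. Thus balance is equivalent to
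$$F(0)=F(-\alpha)=\dots=F(-(m-1)\alpha).$$

Put $g(\xi)=\lfloor \xi+m\alpha\rfloor-\lfloor \xi\rfloor$. Telescoping gives
$$F(\xi+\alpha)-F(\xi)=g(\xi+n\alpha)-g(\xi).\tag{2}$$
Hence balance is equivalent to $g(-j\alpha)=g((n-j)\alpha)$ for all $0<j<m$. None of these arguments is an endpoint of $J$. Since $g$ equals $\lfloor m\alpha\rfloor$ on one of the two open arcs and $\lfloor m\alpha\rfloor+1$ on the other, this is (1). ∎

Let $V_k$ be the set of positive integers whose lowest nonzero digit is at one of the positions $k,k+2,k+4,\dots$. The next lemma is a form of a classical estimate; compare [4, pp. 24–25].

**Lemma 3.** *Let $k\ge0$ and $0\le c\le a_{k+1}$ be integers, with $c<a_1$ if $k=0$. For every integer $x\ge1$,*
$$\{(-1)^kx\alpha\}<c\theta_k+\theta_{k+1}\iff x\in V_k\ \text{ and }\ b_k(x)\le c.$$

*Proof.* Let $b=b_L$ be the lowest nonzero digit of $x$, and put $E=\sum_i(-1)^ib_i\theta_i\equiv x\alpha$. By (F1), the series $a_{i+1}\theta_i+a_{i+3}\theta_{i+2}+\cdots$ telescopes to $\theta_{i-1}$. Since $b_{L+1}\le a_{L+2}-1$ and only finitely many digits are nonzero,
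$$
\begin{aligned}
0&\le b_{L+1}\theta_{L+1}+b_{L+3}\theta_{L+3}+\cdots<\theta_L-\theta_{L+1},\\
0&\le b_{L+2}\theta_{L+2}+b_{L+4}\theta_{L+4}+\cdots<\theta_{L+1}.
\end{aligned}
$$
Therefore
$$(b-1)\theta_L+\theta_{L+1}<(-1)^LE<b\theta_L+\theta_{L+1}.\tag{3}$$

As $b$ runs through the nonzero digits allowed at position $L$, the intervals in (3) lie end to end from $\theta_{L+1}$ to $\theta_{L-1}$, or to $1-\alpha$ if $L=0$. So, up to endpoints, the corresponding intervals for $E$ tile $(0,1-\alpha)$ as $L$ runs through the even positions, and tile $(-\alpha,0)$ as $L$ runs through the odd ones. Together they tile the circle once.

The arc $(-1)^k\cdot(0,c\theta_k+\theta_{k+1})$ consists of the tiles with $L=k$ and $b\le c$, together with all tiles with $L=k+2,k+4,\dots$. ∎

## 3. Proof of Theorem 1

Choose $M\ge0$ with $q_M<m\le q_{M+1}$, and put
$$q=q_M,\qquad Q=q_{M+1},\qquad \theta=\theta_M,\qquad \eta=\theta_{M+1},\qquad \gamma=(-1)^M\alpha.$$
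Then $0<\eta<\theta$, and
$$q\gamma\equiv\theta,\qquad Q\gamma\equiv-\eta,\qquad \|d\gamma\|\ge\theta\quad\text{for }0<|d|<Q.\tag{4}$$
Reflecting the circle if necessary, we use Lemma 2 with $\gamma$ in place of $\alpha$.

Split the representation of $n$ as
$$n=u+y,\qquad u=\sum_{k\le M}b_k(n)q_k<Q,\qquad y=\sum_{k>M}b_k(n)q_k.$$
In this notation, the condition in Theorem 1 reads
$$
u=0,\qquad\text{or}\qquad y\in V_{M+1}\ \text{ and }\
\begin{cases}
u=q&\text{if } q\nmid Q-m,\\
u\le q&\text{if } q\mid Q-m \text{ and } m<Q,\\
u\text{ is arbitrary}&\text{if } m=Q.
\end{cases}\tag{R}
$$

To check this, suppose first that $m<Q$. The highest nonzero digit of $m$ is then at position $M$. Shape (i) says $u=0$, shape (iii) is impossible, and shapes (ii) and (iv) force $K=M$. Shape (ii) says $u=q$ and $y\in V_{M+1}$. Shape (iv) says $q\mid Q-m$, $u<q$ and $y\in V_{M+1}$. (If $q=1$, the expression for $m$ in (iv) need not obey the digit rules. This does not matter, because $u<q$ then gives (i).)

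If $m=Q$, then (iv) is impossible, while (iii) says $y\in V_{M+1}$ and includes (ii). Shape (i) says $u=0$ and $b_{M+1}(n)=0$. The last requirement can be dropped, since $b_{M+1}(n)\neq0$ gives (iii).

We now prove that balance is equivalent to (R).

### Case A: $q\nmid Q-m$

**Step 1. Each of the two arcs between $0$ and $-m\gamma$ contains a point $-j\gamma$ with $0<j<m$.**

We use a walk familiar from the three-distance theorem [6]. By (4), the numbers $z_j=\{-j\gamma\}$ with $0<j<Q$ lie in $[\theta,1-\theta]$. The progression $m-q,\ m,\ m+q,\dots$ misses $Q$. Stop it at its first term above $Q$, and subtract $Q$ from that term to obtain a last index $r$ with $0<r<q$.

Along this list of indices, each step moves $z_j$ by $-\theta$ modulo $1$, except the last, which moves it by $-\theta-\eta$. Every step is shorter than $2\theta$, so none can jump over the arc $(-\theta,\theta)$. Hence
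$$z_{m-q}>z_m>z_r.$$
Both $m-q$ and $r$ lie strictly between $0$ and $m$, as required.

**Step 2. The rectangles are balanced if and only if $\|n\gamma\|<\theta$.**

Let $J$ be the shorter arc between $0$ and $-m\gamma$. By Lemma 2, balance means that $0$ and $n\gamma$ belong to exactly the same arcs
$$J_j=J+j\gamma\qquad(0<j<m).$$
The endpoints of these arcs are the points $d\gamma$ with $0<|d|<m$. By (4), they include $\pm\theta$, and none lies in $(-\theta,\theta)$. So $\|n\gamma\|<\theta$ implies balance.

Conversely, assume balance. By Step 1, some $J_h$ contains $0$, and so it also contains $n\gamma$. Let $S\subset J_h$ be the closed arc joining these two points. It cannot contain both endpoints of any $J_j$, because they are at distance $|J|>|S|$. It cannot contain exactly one, because then exactly one of $0$ and $n\gamma$ would lie in $J_j$. Thus $S$ avoids all the endpoints, in particular $\pm\theta$. Hence $\|n\gamma\|<\theta$.

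**Step 3. The inequality $\|n\gamma\|<\theta$ is equivalent to (R).**

Lemma 3 with $(k,c)=(M+1,a_{M+2})$ gives, for $x\ge1$,
$$x\gamma\in(-\theta,0)\iff x\in V_{M+1}.\tag{5}$$
With $(k,c)=(M,1)$, which is allowed because $q<Q$, it shows that $n\gamma\in(0,\theta)$ forces $n\in V_M$ and $b_M(n)\le1$. So $\|n\gamma\|<\theta$ is possible only if $u=0$ or $u=q$.

If $u=0$, the lowest nonzero digit of $n$ is at a position $L>M$, and (3) gives $\|n\gamma\|<\theta_{L-1}\le\theta$.

If $u=q$, then $n\gamma\notin(-\theta,0)$ by (5). Also $n\gamma\equiv\theta+y\gamma$ with $y=n-q\ge1$. By (5) again, $n\gamma\in(0,\theta)$ if and only if $y\in V_{M+1}$. This completes Case A.

### Case B: $q\mid Q-m$

Write $m=Q-cq$. Since $m>q\ge q_{M-1}$, we have $0\le c<a_{M+1}$. By (4), we may take
$$J=(0,\ c\theta+\eta)$$
in Lemma 2. Every point of $J$ is at distance less than $\theta$ from one of the points
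$$-(Q-iq)\gamma\equiv i\theta+\eta\qquad(0\le i\le c).$$
By (4), a point $-j\gamma$ with $0<j<m$ is at distance at least $\theta$ from all of them, so it lies outside $J$. Lemma 2 therefore says that the rectangles are *unbalanced* if and only if $x\gamma\in J$ for some integer $x$ with $n-m<x<n$.

Such integers $x$ are positive. By Lemma 3, $x\gamma\in J$ means that the Ostrowski representation of $x$ is $bq+y'$, where $y'$ uses only positions above $M$ and
$$1\le b\le c,\qquad\text{or}\qquad b=0\ \text{ and }\ y'\in V_{M+2}.\tag{6}$$

Suppose such an $x$ lies in $(n-m,n)$. Then $0<n-y'<bq+m\le Q$, so the representation of $n-y'$ uses only positions up to $M$. In both alternatives of (6) we have $b_{M+1}(y')<a_{M+2}$. Hence the representations of $n-y'$ and $y'$ join to form a valid representation of $n$. By uniqueness, $y'=y$, and so
$$bq<u<bq+m.\tag{7}$$

Conversely, suppose that $b$ satisfies (7), and satisfies (6) with $y'=y$. Then $b\le\lfloor u/q\rfloor=b_M(n)$, so $x=bq+y$ is a valid representation. This $x$ lies in $(n-m,n)$ and has $x\gamma\in J$.

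Since $m>q$, the intervals (7) for consecutive values of $b$ overlap. The last one ends at $cq+m=Q>u$. Taking their union over the values of $b$ allowed by (6), we find that the rectangles are unbalanced exactly when
$$(u>0\ \text{ and }\ y\in V_{M+2})\qquad\text{or}\qquad(m<Q\ \text{ and }\ u>q).\tag{8}$$

If $y>0$, then $y$ lies in exactly one of $V_{M+1}$ and $V_{M+2}$, so (8) is the negation of (R). If $y=0$, then $q<m\le n=u<Q$, so (8) holds and (R) fails. This completes Case B and the proof of Theorem 1. ∎

## 4. Two consequences of the proof

**Intervals.** The integer $F(\xi)-m\lfloor n\alpha\rfloor$ counts the points $0,\alpha,\dots,(m-1)\alpha$ in the arc $[-\xi-\{n\alpha\},-\xi)$. Since $T$ and $F$ take the same values, conditions (i)–(iv) also characterise when these counts, over all half-open arcs of length $\{n\alpha\}$, differ by at most $1$. This recovers the interval formulation in [7, Theorem 3.1].

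**The number of weights.** For $1\le m\le n$ and $0\le h<m$, put
$$S_h=\sum_{j=1}^{h}\bigl(g((n-j)\alpha)-g(-j\alpha)\bigr).$$
By (2), $S_h=F(0)-F(-h\alpha)$. The values $F(-h\alpha)$ are exactly the integers from $\min F$ to $\max F-1$. Hence the $m\times n$ rectangles, balanced or not, have exactly $2+\max_hS_h-\min_hS_h$ distinct weights.
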